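\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bydef}{\stackrel{\mbox{\tiny\textnormal{def}}}{=}}

\title{Optimal linear estimates for the validated integration of\\ parabolic PDEs via Chebyshev series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier-Chebyshev integrator for parabolic PDEs relies on the inverse of a family of infinite matrices $\cL_\mu$, each a rank one perturbation of a tridiagonal matrix. Cyranka and Lessard proved with computer assistance that $\|\cL_\mu^{-1}\|_{B(\ell^1)}\le 1.455$ for $\mu\ge0$. Cadiot and Lessard later bounded the associated Duhamel operator $\cL_\mu^{-1}\Lambda$ by $C/(2+\mu)$. We obtain the optimal form of both results. We prove that $\|\cL_\mu^{-1}\|_{B(\ell^1)}=\max\{1,e^{-2\mu}\}$ for every real $\mu$. We also compute the norm of $\cL_\mu^{-1}\Lambda$ and show that it is at most $(\frac12+\frac\mu\kappa)^{-1}$ for $\mu\ge0$, where $\kappa=3.150\ldots$ is the supremum of an explicit Gaussian integral. Neither $\frac12$ nor $\frac1\kappa$ can be increased. The proofs are analytic and start from a formula for $\cL_\mu^{-1}$ in terms of modified Bessel functions. As consequences, $\kappa$ is the maximal regularity constant in the Fourier-Chebyshev algebra, and the amplification of errors by the integrator is controlled by the elapsed time instead of the number of steps.
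\end{abstract}

\section{Introduction}\label{sec:intro}

In this paper we determine the best constants in the two linear estimates behind the fully spectral validated integration of parabolic PDEs. The Cauchy problems in question are
\begin{equation}\label{eq:PDE}
u_t=Lu+Q(u),\qquad u(0,x)=u_0(x),
\end{equation}
where $u$ is even and $2\pi$-periodic in $x$, $Q$ is a polynomial, and $L$ multiplies the $k$-th Fourier mode by a real number $\lambda_k$, with $\lambda_k\to-\infty$.

Rigorous integrators for such equations have been built from self-consistent bounds \cite{Zg} and from semigroup estimates \cite{AK,DLT,BB,LT}. Cyranka and Lessard \cite{CyLe} proposed instead to expand each Fourier mode in a Chebyshev series over a time step $[0,h]$, as had been done for ODEs in \cite{LR}. The linear part of the $k$-th equation then becomes the operator $\cL_\mu$ below, with $\mu=\mu_k\bydef-h\lambda_k/2$, and the nonlinearity enters through $\Lambda$:
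\begin{equation}\label{eq:L}
\cL_\mu\bydef\begin{pmatrix}1&-2&2&-2&\cdots\\ \mu&2&-\mu&&\\ &\mu&4&-\mu&\\ &&\ddots&\ddots&\ddots\end{pmatrix},
\qquad
\Lambda\bydef\begin{pmatrix}0&0&0&0&\cdots\\ -1&0&1&&\\ &-1&0&1&\\ &&\ddots&\ddots&\ddots\end{pmatrix}.
\end{equation}
Both act on the space $\ell^1$ of Chebyshev coefficients. The difficulty is that $\cL_\mu$ is far from diagonally dominant when $\mu$ is large.

The central result of \cite{CyLe} is that $\|\cL_\mu^{-1}\|_{B(\ell^1)}\le1.455$ for all $\mu\ge0$. It is proved by interval arithmetic for $\mu\le1000$ and by recursions going back to Cyranka and Mucha \cite{CM} for larger $\mu$. Negative values of $\mu$ are treated by a separate computation each time they occur. Cadiot and Lessard \cite{CaLe} then proved the decay estimate
\begin{equation}\label{eq:CaLe}
\|\cL_\mu^{-1}\Lambda\|_{B(\ell^1)}\le\frac{C}{2+\mu},\qquad\mu\ge0,
\end{equation}
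with an explicit constant $C$, together with upper bounds depending on $\mu$ and on the column. This allowed them to take longer steps and to treat derivatives in the nonlinearity. To our knowledge these are the strongest estimates available.

Our first result (Theorem~\ref{thm:inverse}) is the identity
\begin{equation}\label{eq:main1}
\|\cL_\mu^{-1}\|_{B(\ell^1)}=\max\{1,e^{-2\mu}\}\qquad\text{for all }\mu\in\R.
\end{equation}
Our second result (Theorem~\ref{thm:smoothing}) gives the norm of $\cL_\mu^{-1}\Lambda$ for every real $\mu$, and shows that
\begin{equation}\label{eq:main2}
\|\cL_\mu^{-1}\Lambda\|_{B(\ell^1)}\le\Big(\frac12+\frac\mu\kappa\Big)^{-1}\quad(\mu\ge0),
\qquad
\lim_{\mu\to\infty}\mu\,\|\cL_\mu^{-1}\Lambda\|_{B(\ell^1)}=\kappa,
\end{equation}
with equality in the first relation at $\mu=0$. The constant $\kappa$ is defined in \eqref{eq:kappa} and satisfies $3.1505<\kappa<3.151$. Thus \eqref{eq:main2} implies every valid bound of the form $(\alpha+\beta\mu)^{-1}$. In particular the smallest admissible constant in \eqref{eq:CaLe} is $C=4$, and \eqref{eq:main2} is strictly better than $4/(2+\mu)$ for every $\mu>0$.

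The approach is as follows. The rows of $\cL_\mu$ express the recurrence of the modified Bessel functions. This link is classical for Chebyshev expansions \cite{Clenshaw} and for Jacobi matrices with linear diagonal \cite{SS}. We use it to write down $\cL_\mu^{-1}$, and the signs of the entries then reduce the norm of each column of $\cL_\mu^{-1}\Lambda$ to a finite sum. For large $\mu$, the largest columns have index of order $\sqrt\mu$, and the finite sums become Riemann sums for a Gaussian integral, whose supremum is $\kappa$. The main work is to prove that they stay below $\kappa$ by the margin that \eqref{eq:main2} requires. This is done with a convexity argument and a lower bound for the second derivative of $\log K_s(\mu)$ with respect to the order $s$.

Our results concern real $\mu$, which is the setting of \cite{CyLe,CaLe}. The proofs use no computer assistance, except that the decimal enclosure of $\kappa$ uses a few values of elementary power series. We report no new numerical integrations.

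The paper is organized as follows. Section~\ref{sec:setup} fixes the setting and computes the inverse. Section~\ref{sec:analysis} proves \eqref{eq:main1} and \eqref{eq:main2}. Section~\ref{sec:radii} derives the resulting bounds for the Newton-Kantorovich argument, Section~\ref{sec:applications} gives applications, and Section~\ref{sec:future} lists open questions. Appendix~\ref{app:kappa} encloses $\kappa$.

\section{General set-up and an explicit inverse}\label{sec:setup}

We first recall the spaces of \cite{CyLe}, then identify $-\cL_\mu^{-1}\Lambda$ with the solution operator of a scalar ODE, and finally compute its columns.

\subsection{The problem formulation and the Banach space}

Let $T_n$ and $U_n$ be the Chebyshev polynomials of the first and second kind. We identify a sequence $y=(y_j)_{j\ge0}$ with the function $y(\tau)=y_0+2\sum_{j\ge1}y_jT_j(\tau)$ on $[-1,1]$, and we let $\ell^1$ be the space normed by
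\[
\|y\|\bydef|y_0|+2\sum_{j\ge1}|y_j|.
\]
Each $T_n$ has norm one, and a bounded operator $A$ on $\ell^1$ has norm $\|A\|=\sup_{n\ge0}\|AT_n\|$. We call $AT_n$ the $n$-th column of $A$. The operators in \eqref{eq:L} are given by $(\cL_\mu y)_0=y(-1)$, $(\Lambda y)_0=0$ and
\[
(\cL_\mu y)_j=\mu y_{j-1}+2jy_j-\mu y_{j+1},\qquad(\Lambda y)_j=y_{j+1}-y_{j-1}\qquad(j\ge1).
\]
The domain of $\cL_\mu$ is $D\bydef\{y:\sum_j j|y_j|<\infty\}$.

On a step $[0,h]$ we put $\tau=2t/h-1$ and write $u=a_0(\tau)+2\sum_{k\ge1}a_k(\tau)\cos kx$. Given $\nu\ge1$, the space $X$ consists of the sequences $a=(a_k)_{k\ge0}$ of elements of $\ell^1$ with
\[
\|a\|_X\bydef\|a_0\|+2\sum_{k\ge1}\|a_k\|\nu^k<\infty.
\]
It is a Banach algebra for the product of functions. Initial data $b=(b_k)$ are regarded as elements of $X$ that are constant in time. Problem \eqref{eq:PDE} becomes
\begin{equation}\label{eq:modes}
\cL_{\mu_k}a_k=b_k-\tfrac h2\Lambda Q_k(a),\qquad k\ge0,
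\end{equation}
where $Q_k(a)$ is the $k$-th Fourier mode of $Q(u)$. We denote by $\cL$ the block diagonal operator with blocks $\cL_{\mu_k}$. The norm of a block diagonal operator on $X$ is the supremum of the norms of its blocks.

\subsection{The Duhamel operator}

For $\mu\in\R$ set
\[
e_\mu(\tau)\bydef e^{-\mu(1+\tau)},\qquad(R_\mu f)(\tau)\bydef\int_{-1}^\tau e^{-\mu(\tau-s)}f(s)\,ds,\qquad V\bydef R_0 .
\]
Integration of Chebyshev polynomials gives $VT_0=T_0+T_1$, $VT_1=\frac14(T_2-T_0)$ and
\begin{equation}\label{eq:V}
VT_n=\frac{T_{n+1}}{2(n+1)}-\frac{T_{n-1}}{2(n-1)}-\frac{(-1)^n}{n^2-1},\qquad\|VT_n\|=\frac1{n-1}\qquad(n\ge2).
\end{equation}
In particular $\|V\|=2$, and $\|VT_n\|\le1$ for $n\ge1$.

\begin{lemma}\label{lem:duhamel}
For every $\mu\in\R$, the map $\cL_\mu:D\to\ell^1$ is a bijection and $\cL_\mu^{-1}$ is bounded on $\ell^1$. Moreover
\begin{gather}
-\cL_\mu^{-1}\Lambda=R_\mu=(\Id-\mu R_\mu)V,\qquad\cL_\mu^{-1}T_0=e_\mu=T_0-\mu R_\mu T_0,\label{eq:R}\\
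2n\,\cL_\mu^{-1}T_n=R_\mu T_n'=T_n-(-1)^ne_\mu-\mu R_\mu T_n\qquad(n\ge1).\label{eq:columns}
\end{gather}
\end{lemma}

\begin{proof}
The map $\cL_0:D\to\ell^1$ is a bijection, with $\cL_0^{-1}T_0=T_0$ and $2n\cL_0^{-1}T_n=T_n-(-1)^n=VT_n'$. These columns tend to zero, so $\cL_0^{-1}$ is compact. The formulas for $VT_n$ say that $V=-\cL_0^{-1}\Lambda$. Hence $V$ is compact, it maps $\ell^1$ into $D$, and
\[
\cL_\mu=\cL_0-\mu\Lambda=\cL_0(\Id+\mu V).
\]
The equation $y+\mu Vy=c+Vf$, with $c$ constant, is equivalent to $y'+\mu y=f$, $y(-1)=c$. So $\Id+\mu V$ is injective, and it is invertible on $\ell^1$ by the Fredholm alternative. It maps $D$ onto $D$ because $V\ell^1\subset D$. The same equivalence gives $(\Id+\mu V)^{-1}V=R_\mu$ and $(\Id+\mu V)^{-1}T_0=e_\mu$, and therefore $(\Id+\mu V)^{-1}=\Id-\mu R_\mu$. All the identities now follow from $\cL_\mu^{-1}=(\Id+\mu V)^{-1}\cL_0^{-1}$.
\end{proof}

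\subsection{The columns in terms of Bessel functions}

For $\mu>0$ let $I_j=I_j(\mu)$ and $K_j=K_j(\mu)$ be the modified Bessel functions. They are positive and even in $j\in\Z$. We use the following facts \cite[\S\S10.28, 10.29, 10.32, 10.35]{DLMF}:
\begin{gather}
\mu(I_{j-1}-I_{j+1})=2jI_j,\qquad\mu(K_{j+1}-K_{j-1})=2jK_j,\qquad\mu(I_jK_{j+1}+I_{j+1}K_j)=1,\label{eq:rec}\\
e^{\mu\cos x}=\sum_{j\in\Z}I_j\cos jx,\qquad K_s=\frac12\int_\R e^{sx-\mu\cosh x}\,dx\quad(s\in\R).\label{eq:int}
\end{gather}
By \eqref{eq:int}, the coefficients of $e_\mu$ are $(-1)^je^{-\mu}I_j$ and those of $e_{-\mu}$ are $e^\mu I_j$. Hence
\begin{equation}\label{eq:enorm}
\|e_\mu\|=1,\qquad\|e_{-\mu}\|=e^{2\mu}\qquad(\mu\ge0).
\end{equation}
For $n\ge1$ define
\[
E_n\bydef\int_0^\infty e^{-nx-\mu\cosh x}\,dx,\qquad\eps_n\bydef e^{-\mu}-nE_n>0,\qquad
G_{jn}\bydef\begin{cases}(-1)^{n-j}I_nK_j,&0\le j\le n,\\ K_nI_j,&j\ge n.\end{cases}
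\]

\begin{lemma}\label{lem:explicit}
For $\mu>0$ and $n\ge1$, the $j$-th coefficient of $2\cL_\mu^{-1}T_n=R_\mu U_{n-1}$ is $(-1)^{n+j}(G_{jn}-E_nI_j)$.
\end{lemma}

\begin{proof}
Let $g_j=(-1)^{n+j}G_{jn}$. By \eqref{eq:rec}, both $K_j$ and $(-1)^jI_j$ solve $\mu y_{j-1}+2jy_j-\mu y_{j+1}=0$, and
\[
\mu g_{n-1}+2ng_n-\mu g_{n+1}=\mu(I_nK_{n+1}+I_{n+1}K_n)=1.
\]
Thus $(\cL_\mu g)_j=\delta_{jn}$ for $j\ge1$. The coefficients of $P\bydef g-(-1)^nK_ne^{-\mu\tau}$ vanish for $j\ge n$, so $P$ is a polynomial, and $\cL_\mu P=P(-1)T_0+2T_n$. Since $T_n'=nU_{n-1}$, Lemma~\ref{lem:duhamel} gives $P=P(-1)e_\mu+R_\mu U_{n-1}$. In particular $P'+\mu P=U_{n-1}$. We integrate $(e^{\mu\tau}P)'$ over $(-\infty,-1]$ and substitute $\tau=-\cosh x$:
\[
e^{-\mu}P(-1)=(-1)^{n-1}\int_0^\infty e^{-\mu\cosh x}\sinh nx\,dx=(-1)^{n-1}(K_n-E_n).
\]
Therefore $R_\mu U_{n-1}=P-P(-1)e_\mu=g-(-1)^nE_ne^{-\mu\tau}$.
\end{proof}

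\paragraph{Notation.} We write $N_n=N_n(\mu)\bydef\mu\|R_\mu T_n\|$, $v_+\bydef\max\{v,0\}$ and $\cJ_n\bydef\{-n+1,-n+3,\dots,n-1\}$. The set $\cJ_n$ has $n$ elements.

\begin{theorem}\label{thm:columns}
Let $\mu>0$. Then $N_0=2(1-e^{-\mu}I_0)$, and for $n\ge1$,
\begin{equation}\label{eq:Nn}
N_n=2\big(1-2nI_nK_n-2\eps_nI_n\big)_++2\sum_{j\in\cJ_n}\big(nI_nK_j-\eps_nI_j\big)_+ .
\end{equation}
\end{theorem}

\begin{proof}
The value of $N_0$ follows from $\mu R_\mu T_0=1-e_\mu$ and \eqref{eq:enorm}. Let $n\ge1$. By \eqref{eq:columns} and Lemma~\ref{lem:explicit}, the $j$-th coefficient of $\mu R_\mu T_n$ is $(-1)^{n+j+1}\beta_j$, where
\[
\beta_j=nG_{jn}+\eps_nI_j-\tfrac12\delta_{jn}.
\]
Put $\beta_{-j}=\beta_j$. Since $R_\mu T_n$ vanishes at $\tau=-1$, we have $\sum_{j\in\Z}\beta_j=0$. Hence $N_n=\sum_{j\in\Z}|\beta_j|=2\sum_{j\in\Z}(-\beta_j)_+$. A term $\beta_j$ can be negative only if $j=\pm n$ or $j\in\cJ_n$.
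\end{proof}

\section{Analysis of the linear operator \texorpdfstring{\boldmath$\cL$\unboldmath}{L}}\label{sec:analysis}

Most of this section is devoted to the inequality
\begin{equation}\label{eq:goal}
N_n(\mu)\le\frac{2\kappa\mu}{\kappa+2\mu}=\kappa-\frac{\kappa^2}{\kappa+2\mu}\qquad(n\ge0,\ \mu>0).
\end{equation}
After two preparatory subsections, we prove it for $\mu\le3$ or $n\le4$ in Section~\ref{sec:small} and in the remaining range in Section~\ref{sec:large}. The main theorems follow in Section~\ref{sec:norms}.

\subsection{Bounds for the Bessel functions}

Let $\rho_s\bydef\sqrt{\mu^2+s^2}$. The ratio bounds in the next lemma are known \cite{Amos,Segura}, and we include the short proofs. We take as given the Tur\'an inequality $I_{j-1}I_{j+1}\le I_j^2$ for $j\ge0$ \cite{TN}.

\begin{lemma}\label{lem:bessel}
Let $\mu>0$, $n\ge1$, and put $p\bydef I_{n+1}/I_n$, $q\bydef K_{n-1}/K_n$ and $\sigma\bydef\rho_n+1$. Then
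\begin{gather}
p\le\frac{\mu}{n+\rho_n},\qquad q\le\frac{\mu}{n-1+\rho_{n-1}},\qquad\frac1{I_nK_n}=2n+\mu(p+q),\label{eq:ratios}\\
2\rho_j-1\le\frac1{I_jK_j}\le2\rho_j+1\qquad(j\in\Z),\label{eq:product}\\
K_j\le K_n\,e^{(j^2-n^2)/2\sigma}\quad(|j|\le n),\qquad K_n\le\sqrt{\frac\pi{2\mu}}\;e^{-\mu+n^2/2\mu}.\label{eq:gauss}
\end{gather}
\end{lemma}

\begin{proof}
For $s\in\R$, let $\E$ denote the mean for the probability density on $\R$ proportional to $e^{sx-\mu\cosh x}$. Put $S=\mu\sinh x-s$ and $c_s=\E[\mu\cosh x]$. Integration by parts gives
\[
\E[S]=0,\qquad\E[xS]=1,\qquad\E[S^2]=c_s.
\]
Since $\mu\cosh x=\sqrt{\mu^2+(S+s)^2}$, Jensen's inequality gives $c_s\ge\rho_s$ and $c_s^2\le\rho_s^2+c_s$. Hence $\rho_s\le c_s\le\rho_s+1$. By \eqref{eq:int} we also have $\mu K_{s+1}/K_s=c_s+s$, which yields the bound on $q$.

For $j\ge0$ put $c_j^*=\mu(I_{j-1}+I_{j+1})/2I_j$, so that $\mu I_{j\mp1}/I_j=c_j^*\pm j$. The Tur\'an inequality says that $c_j^*\le\rho_j$, which yields the bound on $p$. It also gives
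\[
c_j^*-j=\frac{\mu^2}{c^*_{j+1}+j+1}\ge\rho_{j+1}-j-1,
\]
so $c_j^*\ge\rho_j-1$. By \eqref{eq:rec}, $1/(I_jK_j)=c_j+c_j^*$, and \eqref{eq:product} follows. The identity in \eqref{eq:ratios} also follows from \eqref{eq:rec}.

Finally, $\partial_s^2\log K_s$ is the variance of $x$. By the Cauchy-Schwarz inequality (this is the Cram\'er-Rao argument), it is at least $\E[xS]^2/\E[S^2]=1/c_s$. So the even function $\log K_s-s^2/2\sigma$ is convex on $[-n,n]$, and it is largest at the endpoints. This is the first bound in \eqref{eq:gauss}. The second comes from \eqref{eq:int} and $\cosh x\ge1+x^2/2$.
\end{proof}

\subsection{The constant \texorpdfstring{\boldmath$\kappa$\unboldmath}{kappa}}

Let $\varphi(y)\bydef e^{-y^2/2}/\sqrt{2\pi}$. For $z>0$ define
\[
\Psi(z)\bydef ze^{-z^2/2}\int_0^ze^{y^2/2}\,dy,\qquad
m(z)\bydef\int_0^\infty se^{-zs-s^2/2}\,ds=1-z\int_0^\infty e^{-zs-s^2/2}\,ds,
\]
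and
\begin{equation}\label{eq:kappa}
\Phi(z)\bydef2+\int_{-z}^z\Big(\frac z2e^{(y^2-z^2)/2}-m(z)\varphi(y)\Big)_+dy,\qquad\kappa\bydef\sup_{z>0}\Phi(z).
\end{equation}

\begin{lemma}\label{lem:kappa}
The function $z^2m(z)$ is increasing, $m(z)\le1/(1+z^2)$, $\Psi(z)\le4/3$, and $3\le\kappa\le10/3$.
\end{lemma}

\begin{proof}
The first claim follows from $z^2m(z)=\int_0^\infty se^{-s-s^2/2z^2}ds$. The second follows from $0\ge zm'(z)=(1+z^2)m(z)-1$. For $c>1$ write
\begin{equation}\label{eq:Hc}
\Psi(z)=c+ze^{-z^2/2}H_c(z),\qquad H_c(z)\bydef\int_0^ze^{y^2/2}\,dy-\frac cz\,e^{z^2/2}.
\end{equation}
Since $H_c'=e^{z^2/2}(1-c+c/z^2)$, the function $H_c$ is largest at $z^2=c/(c-1)$. For $c=4/3$ its maximum is
\[
H_{4/3}(2)=2\sum_{i\ge0}\frac{2^i}{i!}\Big(\frac1{2i+1}-\frac13\Big)<2\Big(\frac23-\frac4{15}-\frac{16}{63}-\frac4{27}\Big)<0.
\]
Thus $\Psi\le4/3$. Finally $2+\Psi-m\le\Phi\le2+\Psi$, and $\Psi\to1$, $m\to0$ as $z\to\infty$.
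\end{proof}

\begin{lemma}\label{lem:limit}
Fix $z>0$ and let $n=\lfloor z\sqrt\mu\rfloor$. Then $N_n(\mu)\to\Phi(z)$ as $\mu\to\infty$.
\end{lemma}

\begin{proof}
Let $y=j/\sqrt\mu$, and substitute $x=s/\sqrt\mu$ in the integrals defining $K_j$ and $E_n$. By dominated convergence, $e^\mu\eps_n\to m(z)$ and $\sqrt\mu\,e^\mu K_j=\sqrt{\pi/2}\,e^{y^2/2}+o(1)$, uniformly for $|j|\le n$. By \eqref{eq:product}, $2\mu I_jK_j\to1$ in the same range, so $\sqrt\mu\,e^{-\mu}I_j=\varphi(y)+o(1)$. The first term of \eqref{eq:Nn} therefore tends to $2$. Up to an error $o(1)$, the second is a Riemann sum of mesh $2/\sqrt\mu$ for the integral in \eqref{eq:kappa}.
\end{proof}

\subsection{Bounds for \texorpdfstring{\boldmath$N_n$\unboldmath}{Nn} for small \texorpdfstring{\boldmath$\mu$\unboldmath}{mu} or small \texorpdfstring{\boldmath$n$\unboldmath}{n}}\label{sec:small}

Since $\kappa\ge3$, inequality \eqref{eq:goal} is implied by
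\begin{equation}\label{eq:goal3}
N_n\le\frac{6\mu}{3+2\mu}=2+\frac{2(\mu-3)}{2\mu+3}=3-\frac9{2\mu+3}.
\end{equation}

\begin{lemma}\label{lem:small}
If $0<\mu\le3$ or $n\le4$, then \eqref{eq:goal3} holds.
\end{lemma}

\begin{proof}
\emph{Case $n=0$.} We have $N_0\le2$, which suffices for $\mu\ge3$. By \eqref{eq:int},
\begin{equation}\label{eq:N0}
N_0=\frac2\pi\int_0^\pi\big(1-e^{-\mu(1+\cos x)}\big)\,dx.
\end{equation}
The inequality $1-e^{-v}\le2v/(2+v)$ for $v\ge0$ gives
\[
N_0\le4-\frac4{\sqrt{1+\mu}}=\frac{4\mu}{1+\mu+\sqrt{1+\mu}}.
\]
For $\mu\le3$ we have $\sqrt{1+\mu}\ge1+\mu/3$, and \eqref{eq:goal3} follows.

\smallskip
From now on $n\ge1$. Put $\chi\bydef2nI_nK_n$, so that $\chi<1$ by \eqref{eq:ratios}. In \eqref{eq:Nn} we drop the terms containing $\eps_n$ and use $K_j\le K_{n-1}$ for $j\in\cJ_n$. This gives
\begin{equation}\label{eq:crude}
N_n\le2+\chi(nq-2).
\end{equation}
By the identity in \eqref{eq:ratios}, the right side of \eqref{eq:crude} is at most $6\mu/(3+2\mu)$ exactly when
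\begin{equation}\label{eq:test}
n^2(3+2\mu)\frac q\mu+(3-\mu)(p+q)\le6n.
\end{equation}
Moreover, $\rho_s\ge(4\mu+3s)/5$ by the Cauchy-Schwarz inequality, so
\begin{equation}\label{eq:qchi}
q\le\frac{5\mu}{4\mu+8(n-1)},\qquad\chi\le\frac{2n}{2\rho_n-1}\le\frac{10n}{8\mu+6n-5}.
\end{equation}

\emph{Case $\mu\le3$, $n\ge2$.} The quotient $(3+2\mu)/(4\mu+8(n-1))$ increases with $\mu$. So the first term of \eqref{eq:test} is at most $45n^2/(8n+4)\le6n-3$. By \eqref{eq:ratios}, $p+q\le\mu$, so the second term is at most $9/4$.

\emph{Case $\mu\le3$, $n=1$.} By \eqref{eq:R}, $4R_\mu T_1=T_2-\mu R_\mu T_2-e_\mu$. The previous case gives
\[
\|R_\mu T_1\|\le\frac{2+N_2}4\le\frac{3+5\mu}{2(3+2\mu)},
\]
which proves \eqref{eq:goal3} for $\mu\le9/5$. For $9/5\le\mu\le3$ we have $q\le1$ and $p\le3/4$. The left side of \eqref{eq:test} is then at most $\frac53+2+\frac65\cdot\frac74<6$.

\emph{Case $\mu\ge3$, $1\le n\le4$.} Here \eqref{eq:qchi} gives $nq\le5\mu/(\mu+6)$ and $\chi\le10/(2\mu+3)$. By \eqref{eq:crude},
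\[
N_n\le2+\frac{30(\mu-4)_+}{(2\mu+3)(\mu+6)}.
\]
This implies \eqref{eq:goal3}, because $(\mu-3)(\mu+6)-15(\mu-4)=(\mu-6)^2+6>0$.
\end{proof}

\subsection{Uniform bound for \texorpdfstring{\boldmath$N_n$\unboldmath}{Nn} for large \texorpdfstring{\boldmath$\mu$\unboldmath}{mu} and \texorpdfstring{\boldmath$n$\unboldmath}{n}}\label{sec:large}

\paragraph{Notation.} For $n\ge1$ and $\mu>0$ we keep $\sigma=\rho_n+1$ and set
\[
z\bydef\frac n{\sqrt\sigma},\qquad\theta\bydef2\sigma I_nK_n,\qquad\omega\bydef\frac{4n-4}{2\rho_n-1}.
\]
Then $\chi=\theta n/\sigma$. By \eqref{eq:product}, $1\le\theta\le2\sigma/(2\rho_n-1)$, and consequently
\begin{equation}\label{eq:omega}
\tfrac43\theta-2\chi=\theta\Big(\frac43-\frac{2n}\sigma\Big)\le\Big(\frac43-\omega\Big)_+ .
\end{equation}
The next lemma compares the sum \eqref{eq:Nn} with the integral \eqref{eq:kappa} without passing to a limit.

\begin{lemma}\label{lem:compare}
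For all $n\ge1$ and $\mu>0$,
\begin{align}
N_n&\le2-2\chi+\theta\Psi(z),\label{eq:compA}\\
N_n&\le\Phi(z)-2\chi+(\theta-1)\Psi(z)+\Big(\frac12+\frac1{1+z^2}\Big)\frac{\sigma-\mu}\mu.\label{eq:compB}
\end{align}
\end{lemma}

\begin{proof}
Let $|j|\le n$, $y=j/\sqrt\sigma$ and $z_0=n/\sqrt\mu>z$. The first bound in \eqref{eq:gauss} gives
\begin{equation}\label{eq:upper}
\sqrt\sigma\,nI_nK_j\le\theta\,\frac z2e^{(y^2-z^2)/2}.
\end{equation}
By \eqref{eq:product} and both bounds in \eqref{eq:gauss},
\[
I_j\ge\frac1{2\sigma K_j}\ge\frac{\sqrt\mu}\sigma\,e^{\mu}\,e^{-(z_0^2-z^2)/2}\varphi(y).
\]
Using $\cosh x\ge1+x^2/2$ in $E_n$, and then Lemma~\ref{lem:kappa}, we get $e^\mu\eps_n\ge m(z_0)\ge(\mu/\sigma)m(z)$. Therefore
\begin{equation}\label{eq:lower}
\sqrt\sigma\,\eps_nI_j\ge\xi\,m(z)\varphi(y),\qquad\xi\bydef(\mu/\sigma)^{3/2}e^{-(z_0^2-z^2)/2}\le1.
\end{equation}

Define
\[
F(y)\bydef\Big(\theta\,\frac z2e^{(y^2-z^2)/2}-\xi\,m(z)\varphi(y)\Big)_+ .
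\]
This function has the form $A\,(\sinh(y^2/2+B))_+$ with $A>0$. It is convex, since $(\sinh)_+$ is convex and nondecreasing. So each value $F(j/\sqrt\sigma)$ is at most the mean of $F$ over $[(j-1)/\sqrt\sigma,(j+1)/\sqrt\sigma]$. For $j\in\cJ_n$ these intervals tile $[-z,z]$. Together with \eqref{eq:Nn}, \eqref{eq:upper} and \eqref{eq:lower}, this yields
\[
N_n\le2-2\chi+\frac2{\sqrt\sigma}\sum_{j\in\cJ_n}F\Big(\frac j{\sqrt\sigma}\Big)\le2-2\chi+\int_{-z}^zF(y)\,dy.
\]
The integral is at most $\theta\Psi(z)$, which proves \eqref{eq:compA}. Since $\xi\le1\le\theta$, it is also at most
\[
\Phi(z)-2+(\theta-1)\Psi(z)+(1-\xi)m(z).
\]
Put $v=(\sigma-\mu)/\mu$. Then $\xi=(1+v)^{-3/2}e^{-z^2v/2}\ge e^{-(3+z^2)v/2}$, so $1-\xi\le\frac12(3+z^2)v$. The bound $m(z)\le1/(1+z^2)$ now gives \eqref{eq:compB}.
\end{proof}

\begin{lemma}\label{lem:large}
If $\mu\ge3$ and $n\ge5$, then \eqref{eq:goal} holds.
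\end{lemma}

\begin{proof}
\emph{Case $\mu\le2n$.} By \eqref{eq:compA}, \eqref{eq:omega} and $\Psi\le4/3$, we have $N_n\le\max\{2,\frac{10}3-\omega\}$. So \eqref{eq:goal3} follows once we show that
\begin{equation}\label{eq:omegagoal}
\omega\ge\frac13+\frac9{2\mu+3}.
\end{equation}
For fixed $\mu$, the quantity $\omega$ increases with the real variable $n>1$, because $\partial_n\log\omega\ge\frac1{n-1}-\frac2{2n-1}>0$. If $\mu\ge10$ we may therefore replace $n$ by $\mu/2$, and
\[
\omega\ge\frac{2\mu-4}{\sqrt5\,\mu-1}\ge\frac{16}{10\sqrt5-1}>\frac13+\frac9{23}.
\]
If $3\le\mu\le10$ we may replace $n$ by $5$, and \eqref{eq:omegagoal} becomes
\[
(\mu+15)\big(2\sqrt{\mu^2+25}-1\big)\le24(2\mu+3).
\]
The left side is convex in $\mu$. At $\mu=3$ it is less than $192<216$, and at $\mu=10$ it is less than $535<552$. This proves \eqref{eq:omegagoal}.

\emph{Case $\mu\ge2n$.} Here $\mu\ge10$ and $\rho_n\le\sqrt5\,\mu/2$. Also $\rho_n>2n$, so $\omega<4/3$, and \eqref{eq:omega} gives $-2\chi+(\theta-1)\Psi(z)\le-\omega$. The number $\sigma-\mu=1+n^2/(\rho_n+\mu)$ is at most $1+z^2$, and it is also at most $1+n^2/2\mu$. Hence \eqref{eq:compB} yields
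\[
\mu(\kappa-N_n)\ge\mu\omega-\frac32-\frac{n^2}{4\mu}\ge\frac{4(n-1)}{\sqrt5}-\frac32-\frac{n^2}{4\mu}.
\]
On the other hand, since $\kappa\le10/3$ and $\mu\ge10$,
\[
\frac{\mu\kappa^2}{\kappa+2\mu}\le\frac{50\mu}{9\mu+15}=\frac{50}9-\frac{250}{27\mu+45}\le\frac{50}9-\frac{25}{4\mu}.
\]
We subtract, and use $n^2-25\le(n-5)\mu$, which holds because $n+5\le2n\le\mu$:
\[
\mu\Big(\kappa-\frac{\kappa^2}{\kappa+2\mu}-N_n\Big)\ge\Big(\frac{16}{\sqrt5}-\frac{127}{18}\Big)+(n-5)\Big(\frac4{\sqrt5}-\frac14\Big)>0.\qedhere
\]
\end{proof}

\subsection{The norms of \texorpdfstring{\boldmath$\cL_\mu^{-1}\Lambda$\unboldmath}{the Duhamel operator} and \texorpdfstring{\boldmath$\cL_\mu^{-1}$\unboldmath}{the inverse}}\label{sec:norms}

\begin{theorem}\label{thm:smoothing}
The operator $\cL_\mu^{-1}\Lambda$ has the following properties.
\begin{enumerate}
\item[(i)] For $\mu\ge0$, $\|\cL_\mu^{-1}\Lambda\|\le\big(\frac12+\frac\mu\kappa\big)^{-1}$. Equality holds at $\mu=0$, and $\mu\|\cL_\mu^{-1}\Lambda\|\to\kappa$ as $\mu\to\infty$.
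\item[(ii)] For $\mu>0$, $\|\cL_\mu^{-1}\Lambda\|=\mu^{-1}\max_{0\le n\le5\mu+4}N_n(\mu)$, with $N_n$ given by Theorem~\ref{thm:columns}.
\item[(iii)] For $\mu<0$, $\|\cL_\mu^{-1}\Lambda\|=(e^{2|\mu|}-1)/|\mu|$.
\end{enumerate}
\end{theorem}

\begin{proof}
Recall that $\cL_\mu^{-1}\Lambda=-R_\mu$.

(i) At $\mu=0$ we have $\|V\|=2$. For $\mu>0$, Lemmas~\ref{lem:small} and~\ref{lem:large} prove \eqref{eq:goal}, which is the stated bound. It gives $\mu\|R_\mu\|\le\kappa$. Lemma~\ref{lem:limit} gives $\liminf_{\mu\to\infty}\mu\|R_\mu\|\ge\Phi(z)$ for every $z>0$.

(ii) By \eqref{eq:N0} and $1-e^{-v}\ge v/(1+v)$, we have $\|R_\mu T_0\|\ge2/(1+2\mu)$. For $n>5\mu+4$, \eqref{eq:V}, \eqref{eq:R} and (i) give
\[
\|R_\mu T_n\|\le\frac{1+\kappa}{n-1}\le\frac{13}{15\mu+9}\le\frac2{1+2\mu}.
\]
So these columns do not affect the supremum.

(iii) We change the sign and consider $R_{-\mu}$ with $\mu>0$. The function $R_{-\mu}T_0=(e_{-\mu}-1)/\mu$ has nonnegative coefficients, so its norm is its value at $\tau=1$, namely
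\[
M\bydef\frac{e^{2\mu}-1}\mu=\int_{-1}^1e^{\mu(1+s)}\,ds.
\]
Let $n\ge1$ and $P=R_\mu T_n$. The function $P(-\tau)-P(1)e_{-\mu}(\tau)$ vanishes at $\tau=-1$ and solves $y'-\mu y=(-1)^{n+1}T_n$. Reflection preserves the norm, so \eqref{eq:enorm} gives
\[
\|R_{-\mu}T_n\|\le\|P\|+e^{2\mu}|P(1)|=\|P\|+\Big|\int_{-1}^1e^{\mu(1+s)}T_n(s)\,ds\Big|.
\]
The integrals of $T_n(s)$ and $sT_n(s)$ over $[-1,1]$ have modulus at most $2/3$, and one of them is zero by parity. As $1\pm T_n\ge0$, it follows that
\[
M\pm\int_{-1}^1e^{\mu(1+s)}T_n(s)\,ds\ge\int_{-1}^1\big(1+\mu(1+s)\big)\big(1\pm T_n(s)\big)\,ds\ge\frac43(1+\mu).
\]
By (i), \eqref{eq:R} and $\|VT_n\|\le1$, we have $\|P\|\le\min\{2,1+2\mu\}\le\frac43(1+\mu)$. Hence $\|R_{-\mu}T_n\|\le M$.
\end{proof}

\begin{theorem}\label{thm:inverse}
For every $\mu\in\R$,
\[
\|\cL_\mu^{-1}\|=\max\{1,e^{-2\mu}\}.
\]
Consequently, with $\lambda_+\bydef\max\{0,\max_k\lambda_k\}$, we have $\|\cL^{-1}\|_{B(X)}=e^{h\lambda_+}$ for every $h>0$ and $\nu\ge1$.
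\end{theorem}

\begin{proof}
The column $\cL_\mu^{-1}T_0=e_\mu$ has the stated norm by \eqref{eq:enorm}. For $n\ge1$, \eqref{eq:columns} gives
\begin{equation}\label{eq:last}
\|\cL_\mu^{-1}T_n\|\le\frac{1+\|e_\mu\|+|\mu|\,\|R_\mu\|}{2n}.
\end{equation}
If $\mu<0$, the right side equals $e^{-2\mu}/n$ by Theorem~\ref{thm:smoothing}(iii).

Let $\mu\ge0$. Since $\kappa<4$, Theorem~\ref{thm:smoothing}(i) gives $\|R_\mu\|\le4/(2+\mu)$. So the right side of \eqref{eq:last} is at most $1$ if $n\ge3$, and also if $n=2$ and $\mu\le2$. If $n=2$ and $\mu\ge2$, then $\cL_\mu^{-1}T_2=R_\mu T_1$ has norm at most $4/(2+\mu)\le1$. Finally, $\cL_\mu^{-1}T_1=\frac12R_\mu T_0$ has norm at most $1$.

The last assertion follows by taking the supremum over $\mu=\mu_k$.
\end{proof}

\section{Bounds for the radii polynomial}\label{sec:radii}

We now insert these norms into the contraction argument of \cite{CyLe}. Following \cite{CaLe}, we allow derivatives in the nonlinearity. We consider $u_t=Lu+\cD Q(u)$, where $\cD$ multiplies the $k$-th mode by a real number $d_k=O(|\lambda_k|)$. By Lemma~\ref{lem:duhamel}, the corresponding system \eqref{eq:modes} is the fixed point problem for
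\[
\cT_b(a)_k\bydef b_ke_{\mu_k}+\tfrac h2d_kR_{\mu_k}Q_k(a).
\]
Define
\[
\delta\bydef e^{h\lambda_+},\qquad\eta\bydef\sup_k|d_k|\,w(\lambda_k)<\infty,\qquad
w(\lambda)\bydef\begin{cases}\big(\frac1h+\frac{|\lambda|}\kappa\big)^{-1},&\lambda\le0,\\[2pt] (e^{h\lambda}-1)/\lambda,&\lambda>0.\end{cases}
\]
Theorem~\ref{thm:smoothing} gives $\frac h2\|R_{\mu_k}\|\le w(\lambda_k)$. In particular $\eta\le h\delta$ when $\cD=\Id$.

\subsection{The bounds \texorpdfstring{\boldmath$Y$\unboldmath}{Y} and \texorpdfstring{\boldmath$Z$\unboldmath}{Z}}

\begin{lemma}\label{lem:step}
Let $\bar a\in X$, and let $b,\bar b$ be initial data with $\|b-\bar b\|_X\le r_0$ and $\|\cT_{\bar b}(\bar a)-\bar a\|_X\le Y_0$. Suppose that $\|DQ(c)\|_{B(X)}\le\gamma$ whenever $\|c-\bar a\|_X\le r_*$. If
\[
\eta\gamma<1\qquad\text{and}\qquad r\bydef\frac{Y_0+\delta r_0}{1-\eta\gamma}\le r_*,
\]
then $\cT_b$ has a unique fixed point within distance $r$ of $\bar a$.
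\end{lemma}

\begin{proof}
We have $\|\cT_b(\bar a)-\bar a\|_X\le Y\bydef Y_0+\delta r_0$. On the closed ball of radius $r$ about $\bar a$, the map $\cT_b$ has Lipschitz constant at most $Z\bydef\eta\gamma<1$. Since $Y+Zr=r$, it is a contraction of this ball into itself.
\end{proof}

\subsection{Propagation of the error over many steps}

In \cite{CyLe} the incoming error is multiplied at each step by a factor of at least $1.455$, however short the step. The authors identify this as the wrapping effect that limits the number of steps. With the exact value of $\delta$ this loss disappears.

\begin{corollary}\label{cor:steps}
Let $\cD=\Id$. Consider consecutive steps of lengths $h_1,\dots,h_M\le h$ and total length $t_*$, with approximations $\bar a^{(i)}$. Let $Y_i$ bound the defect of $\bar a^{(i)}$, taking as $\bar b$ the final value of $\bar a^{(i-1)}$ if $i>1$, and data within $r_0$ of $u_0$ if $i=1$. Suppose that $\gamma$ bounds $DQ$ within distance $r_*$ of every $\bar a^{(i)}$, that $h\gamma e^{h\lambda_+}\le\frac12$, and that
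\[
r\bydef\exp\big((\lambda_++2\gamma e^{h\lambda_+})t_*\big)\Big(r_0+\sum_{i=1}^MY_i\Big)\le r_*.
\]
Then \eqref{eq:PDE} has a solution on $[0,t_*]$ which, on the $i$-th step, lies within $r$ of $\bar a^{(i)}$ in $X$.
\end{corollary}

\begin{proof}
Evaluation at $\tau=1$ does not increase the norm. We can therefore apply Lemma~\ref{lem:step} inductively, with radii $r_i=(Y_i+\delta_ir_{i-1})/(1-\eta_i\gamma)$. Here $\delta_i=e^{h_i\lambda_+}$ and $\eta_i\gamma\le h_i\gamma e^{h\lambda_+}\le\frac12$. Since $(1-v)^{-1}\le e^{2v}$ on $[0,\frac12]$, we get
\[
r_i\le\exp\big((\lambda_++2\gamma e^{h\lambda_+})h_i\big)(Y_i+r_{i-1}),
\]
and hence $r_i\le r\le r_*$ for every $i$.
\end{proof}

The gain in the factor $\delta$ needs only the elementary identity \eqref{eq:enorm} for the first column. Semigroup-based integrators control the error over many steps by other, finer means \cite{BB,LT}.

\section{Applications}\label{sec:applications}

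\subsection{Fisher's equation and the Swift-Hohenberg equation}

The computation for Fisher's equation in \cite{CyLe} has $\lambda_+=100$ and uses $35$ steps to reach time $0.021895$. The product of the bounds for $\|\cL^{-1}\|_{B(X)}$ used there is at least $1.455^{35}>5\cdot10^5$. By Theorem~\ref{thm:inverse}, the product of the true norms is $e^{2.1895}<9$. For the Swift-Hohenberg equation, $\lambda_+=8.1$ and $35$ steps reach time $0.81035$. There the product of the bounds exceeds $6\cdot10^6$, and the product of the norms is below $710$. In both cases, no block has to be inverted numerically in order to obtain $\delta$ or $Z$.

\subsection{Maximal regularity}

\begin{corollary}\label{cor:maxreg}
Suppose that $\lambda_k\le0$ for all $k$, and let $h>0$ and $f\in X$. The solution of $u_t=Lu+f$, $u(0)=0$, on $[0,h]$ satisfies
\[
\frac1h\|u\|_X+\frac1\kappa\|Lu\|_X\le\|f\|_X .
\]
For every such $L$ and $h$, the best constant $C$ in $\|Lu\|_X\le C\|f\|_X$ is $\kappa$. If some $\lambda_k$ is zero, the best constant in $\|u\|_X\le C\|f\|_X$ is $h$.
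\end{corollary}

\begin{proof}
The $k$-th mode of $u$ is $a_k=\frac h2R_{\mu_k}f_k$, so $(\frac1h+\frac{|\lambda_k|}\kappa)\|a_k\|\le\|f_k\|$. Summing over $k$ gives the inequality. The $k$-th block of $f\mapsto Lu$ has norm $\mu_k\|R_{\mu_k}\|$, which tends to $\kappa$. If $\lambda_k=0$, the $k$-th block of $f\mapsto u$ has norm $\frac h2\|V\|=h$.
\end{proof}

The same estimate governs derivatives in the nonlinearity. For $L=-\partial_x^4$ and $\cD=\partial_x^2$, as in equations of Cahn-Hilliard type, Lemma~\ref{lem:step} applies with $\eta\le\frac12\sqrt{\kappa h}$. For the quasilinear equation $u_t=u_{xx}+(Q(u))_{xx}$ it applies with $\eta=\kappa$ for every $h$.

\section{Future directions}\label{sec:future}

Linear terms of odd order lead to complex values of $\mu$. A Neumann series and Theorem~\ref{thm:smoothing} give
\[
\|R_{\mu+i\beta}\|\le\Big(\frac12+\frac\mu\kappa-|\beta|\Big)^{-1}\qquad\text{for }\mu\ge0,\ |\beta|<\frac12+\frac\mu\kappa,
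\]
but we do not know the optimal constants in a sector. We also do not know whether the norm of $\cL_\mu^{-1}$ is attained on the column $e_\mu$ for every complex $\mu$, as it is for real $\mu$. On the practical side, it remains to measure how much longer the steps of \cite{CaLe} become when the exact column norms \eqref{eq:Nn} replace upper bounds.

\appendix
\section{Proof that \texorpdfstring{\boldmath$3.1505<\kappa<3.151$\unboldmath}{3.1505 < kappa < 3.151}}\label{app:kappa}

The theorems above use only $3\le\kappa\le10/3$. For the sharper enclosure, put
\[
\cE(z)\bydef\int_{-z}^z\varphi(y)\,dy,\qquad W(z)\bydef\sqrt{\pi/2}\;ze^{-z^2/2},\qquad\Phi_0\bydef2+\Psi-m\cE.
\]
Since $\frac z2e^{(y^2-z^2)/2}\ge W(z)\varphi(y)$ and $(A-B)_+=A-\min\{A,B\}$, we have
\begin{equation}\label{eq:sandwich}
\Phi_0\le\Phi\le\max\{\Phi_0,\ 2+\Psi-W\cE\}.
\end{equation}
Direct computation gives $m=1-z(1-\cE)/2\varphi$ and
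\[
\Psi'=z-\Big(z-\frac1z\Big)\Psi,\qquad\Psi''=(z^2-3)(\Psi-1)-1,\qquad m'=\Big(z+\frac1z\Big)m-\frac1z.
\]
Summing the power series of $e^{\pm y^2/2}$ and of their primitives, we obtain $1.12<\Psi(1.5)<1.13$, $H_{8/7}(\sqrt8)<1.21$ and, with errors below $10^{-6}$,
\[
\Psi(2.3)=1.277019,\qquad m(2.3)=0.129261,\qquad\cE(2.3)=0.978552,\qquad\varphi(2.3)=0.028327.
\]
Hence $3.15052<\Phi_0(2.3)<3.15054$, $|\Phi_0'(2.3)|<0.01$ and $-0.08<\cE(2.3)m'(2.3)<0$. The first of these proves that $\kappa>3.1505$. For the upper bound we distinguish three ranges.

\paragraph{The range $z\le1.5$.} Since $0\le\Psi\le4/3$, the formula for $\Psi'$ shows that $\Psi$ increases on $(0,2]$. So $\Phi\le2+\Psi(1.5)<3.13$.

\paragraph{The range $1.5\le z\le2.3$.} The function $(1+z^2)W(z)$ first increases and then decreases, and it exceeds $1$ at both endpoints. Thus $m\le W$, and $\Phi=\Phi_0$ by \eqref{eq:sandwich}. The integral defining $m$ shows that $m''\ge0$, $|m'|\le2/z^3$ and $m\le1/z^2$. Therefore
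\[
\Phi_0''\le\Psi''+2\varphi(z)\Big(\frac4{z^3}+\frac1z\Big).
\]
On $[1.5,2]$ we have $1\le\Psi\le4/3$, so $\Phi_0''\le-2/3+0.48$. On $[2,2.3]$ we have $\Phi_0''\le-0.236+0.108$. In both cases $\Phi_0''\le-1/8$, and so
\[
\Phi_0(z)\le\Phi_0(2.3)+4\Phi_0'(2.3)^2<3.151.
\]

\paragraph{The range $z\ge2.3$.} By \eqref{eq:Hc} with $c=8/7$,
\[
\Psi(z)\le\tfrac87+1.21\,ze^{-z^2/2}.
\]
Since $\sqrt{\pi/2}\,\cE(2.3)>1.21$, this gives $2+\Psi-W\cE\le22/7<3.15$. It also gives $\Phi_0\le2+\Psi<3.15$ for $z\ge4$.

It remains to bound $\Phi_0$ on $[2.3,4]$. Let $g(z)=1.27702-0.08(z-2.3)$. The function $g'+(z-1/z)g-z$ is concave and is positive at $z=2.3$ and $z=4$. Since $g(2.3)\ge\Psi(2.3)$, comparison with the differential equation for $\Psi$ gives $\Psi\le g$ on this interval. As $m$ is convex and $\cE$ is increasing,
\[
m(z)\cE(z)\ge\cE(2.3)m(z)\ge0.12648-0.08(z-2.3).
\]
Hence $\Phi_0\le3.15054$ on $[2.3,4]$, and \eqref{eq:sandwich} completes the proof.\hfill$\qedsymbol$

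\end{document}
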